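\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\Box$\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\bE}{\mathbb E}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\GAP}{\mathit{GAP}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Property $(H)$ Does Not Characterize Weak Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
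\maketitle

\begin{abstract}
We construct a Banach space which has Pisier's property $(H)$ and fails the
approximation property. It is therefore not a weak Hilbert space. We also
prove that $(H)$ always implies weak cotype 2, and deduce that $X$ is a weak
Hilbert space if and only if both $X$ and $X^*$ have $(H)$.
\end{abstract}

\section*{Introduction}

In this paper we settle the question whether a weak Hilbert space can be
recognized from its unconditional sequences. A Banach space $X$ has property
$(H)$ if for every $\lambda\ge1$ there is a constant $K(\lambda)$ such that
\[
K(\lambda)^{-1}\sqrt n\le\Big\|\sum_{i=1}^n x_i\Big\|\le K(\lambda)\sqrt n
\]
for every normalized $\lambda$-unconditional sequence $(x_i)_{i=1}^n$ in $X$.
Pisier \cite{P88}, \cite{P89} introduced this property and showed that weak
Hilbert spaces have it. Nielsen and Tomczak-Jaegermann \cite{NT} proved the
converse for Banach lattices. To our knowledge the general case has remained
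open.

We show that the converse is false. There is a space with $(H)$ which has a
quotient without $(H)$, and there is a space with $(H)$ which fails the
approximation property. Neither can be a weak Hilbert space. By a theorem of
Johnson (see \cite{P88}), spaces with $(H)$ are asymptotically Hilbertian. The
second example therefore strengthens the result of Casazza, Garc\'{\i}a and
Johnson \cite{CGJ} that an asymptotically Hilbertian space can fail the
approximation property.

One half of the converse is true, however. We prove that the lower estimate in
$(H)$ is equivalent to weak cotype 2 in every Banach space. It follows that
$X$ is a weak Hilbert space exactly when $X$ and $X^*$ both have $(H)$.

Our criterion for $(H)$ resembles an idea of Casazza and Nielsen \cite{CN}. Their Gaussian
average property $\GAP$ replaces unconditional structure by an inequality
between Gaussian averages and 1-summing norms of Hilbert space valued
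operators. Such an inequality passes to subspaces, and on an $\ell_2$-sum it
can be checked one summand at a time. We do not use $\GAP$ itself but a
two-sided condition of the same kind. It asks for the type 2 and cotype 2
inequalities up to an error governed by a 1-summing operator. On
unconditional sequences this error is harmless.

The paper is arranged as follows. Section \ref{sec0} lists the known results
which we use. In Section \ref{sec1} we show that our condition implies $(H)$,
and we construct a family of spaces which satisfy it. The two examples are
taken from this family in Section \ref{sec2}. Section \ref{sec3}, whose main
theorem is independent of the construction, treats weak cotype 2 and duality.

\setcounter{section}{-1}
\section{Notation and Preliminaries}\label{sec0}

All spaces are real, and unexplained terminology is that of \cite{LT} and
\cite{P89}. The norm of a Hilbert space is written $|\cdot|$, and $(e_i)$ is
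the unit vector basis of $\ell_2$. We let $(g_i)$ be independent standard
Gaussian variables and $(\e_i)$ independent random signs. For an operator
$S:\ell_2^n\to X$ we put
\[
\ell(S)=\Big(\bE\Big\|\sum_{i=1}^n g_iSe_i\Big\|^2\Big)^{1/2},\qquad
\nu(S)=\Big(\sum_{i=1}^n\|Se_i\|^2\Big)^{1/2}.
\]
These numbers agree if $X$ is a Hilbert space. We always have
$\bE\|\sum g_ix_i\|\ge\frac12\bE\|\sum\e_ix_i\|$. If $X$ does not contain the
spaces $\ell_\infty^n$ uniformly, then conversely
$\ell(S)\le M\,\bE\|\sum\e_iSe_i\|$ with $M$ depending only on $X$ \cite{MaP}.

The 1-summing norm $\pi_1(T)$ is the least constant for which
$\sum\|Tx_i\|\le\pi_1(T)\max_\pm\|\sum\pm x_i\|$ for all finite sequences. If
$T$ has finite rank and takes values in a Hilbert space, then expansion in an
orthonormal basis of its range gives
\begin{equation}\label{rank}
\pi_1(T)\le\|T\|\rank T.
\end{equation}

A sequence $(x_i)$ of non-zero vectors is $\lambda$-unconditional if
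$\|\sum\pm a_ix_i\|\le\lambda\|\sum a_ix_i\|$ for all scalars and all signs.
We say that $X$ has \emph{lower} $(H)$ if it satisfies the left hand
inequality in the definition of $(H)$.

A space $X$ has weak cotype 2 if there are $\delta>0$ and $C$ such that every
finite dimensional $E\subseteq X$ has a subspace $F$ with
$\dim F\ge\delta\dim E$ which is $C$-isomorphic to a Hilbert space. If $F$ can
also be chosen $C$-complemented in $X$, then $X$ is a weak Hilbert space. The
following facts are due to Milman and Pisier \cite{MiP} and to Pisier
\cite{P82}, \cite{P88}; see also \cite{P89}.

\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] $X$ is a weak Hilbert space if and only if $X$ is $K$-convex and
both $X$ and $X^*$ have weak cotype 2.
\item[(ii)] $X$ is $K$-convex if and only if it does not contain the spaces
$\ell_1^n$ uniformly.
\item[(iii)] Subspaces, quotients and duals of weak Hilbert spaces are weak
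Hilbert spaces.
\item[(iv)] Weak Hilbert spaces have $(H)$ and the approximation property.
Spaces of weak cotype 2 have lower $(H)$.
\end{itemize}
\end{theorem}

For a non-empty finite subset $\Sigma$ of a Hilbert space and
$u\in\spn\Sigma$ we put
\[
\|u\|_\Sigma=\inf\Big\{\sum_{z\in\Sigma}|c_z| \;\Big|\;
u=\sum_{z\in\Sigma}c_zz\Big\}.
\]
We need the Johnson--Lindenstrauss lemma \cite{JL} in the following form.

\begin{proposition}\label{JL}
There is an absolute constant $C_0$ with the following property. If $\Sigma$
is a non-empty finite subset of the unit ball of a Hilbert space $\cH$ and
$t\ge2$, then there is a linear map $G:\cH\to\ell_2^d$ with
$d\le C_0t^4\log(2\#\Sigma)$ and
\[
\big|\,|Gu|-|u|\,\big|\le t^{-1}\|u\|_\Sigma\quad\mbox{for all }u\in\spn\Sigma.
\]
\end{proposition}

\bproof
By \cite{JL} we can choose $G$, with $d$ as stated, which preserves the
squared norms of all $z\pm z'$, $z,z'\in\Sigma$, up to a relative error
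$t^{-2}$. By polarization
$|\langle Gz,Gz'\rangle-\langle z,z'\rangle|\le t^{-2}$. Hence
$(|Gu|-|u|)^2\le\big||Gu|^2-|u|^2\big|\le t^{-2}\|u\|_\Sigma^2$.
\eproof

The next statement is Talagrand's concentration inequality \cite{T}.

\begin{theorem}\label{tal}
There is an absolute constant $c_0>0$ such that if $f$ is convex and
1-Lipschitz on $\ell_2^n$ and $\zeta$ has independent coordinates bounded by
$\tau$ in absolute value, then
$\bE\exp\big(c_0\tau^{-2}(f(\zeta)-\bE f(\zeta))^2\big)\le2$.
\end{theorem}

Finally we recall that weak cotype 2 can be tested on sequences
$(x_i)_{i=1}^n$ which satisfy
\begin{equation}\label{DR}
\|x_i\|\ge\tfrac12\ \mbox{ for all }i,\qquad
\Big\|\sum_{i=1}^na_ix_i\Big\|\le|a|\ \mbox{ for all }a\in\ell_2^n.
\end{equation}

\begin{proposition}\label{test}
Suppose that there are $c>0$ and $n_0$ such that
$\bE\|\sum_{i=1}^n\e_ix_i\|\ge c\sqrt n$ whenever $n\ge n_0$ and
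$(x_i)_{i=1}^n\subseteq X$ satisfies \eqref{DR}. Then $X$ has weak cotype 2.
\end{proposition}

\bproof
It is enough to consider $E\subseteq X$ of dimension $2n$ with $n\ge n_0$. The
Dvoretzky--Rogers lemma gives linearly independent $x_1,\dots,x_n\in E$
satisfying \eqref{DR}. By Milman's form of Dvoretzky's theorem \cite{MS},
their span has a subspace which is 2-isomorphic to a Hilbert space and whose
dimension is at least an absolute multiple of
$(\bE\|\sum g_ix_i\|)^2\ge c^2n/4$.
\eproof

\section{Gaussian Averages and Property $(H)$}\label{sec1}

This section provides a supply of spaces with $(H)$. They will all satisfy the
following condition.

\begin{definition}\label{defG}
A Banach space $X$ has property $(G)$ if there is a constant $C$ such that for
every $n\in\bN$ there is an operator $T:X\to\ell_2$ with
$\|T\|\pi_1(T)\le C\sqrt n$ and
\begin{equation}\label{G}
\ell(S)\le C\big(\nu(S)+\nu(TS)\big),\qquad
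\nu(S)\le C\big(\ell(S)+\nu(TS)\big)
\end{equation}
for all $S:\ell_2^n\to X$.
\end{definition}

\begin{theorem}\label{GH}
Property $(G)$ implies property $(H)$.
\end{theorem}

\bproof
Let $x_1,\dots,x_n$ be unit vectors. Put $Se_i=x_i$ and
$w=\max_\pm\|\sum\pm x_i\|$. Then $\nu(S)=\sqrt n$ and
\begin{equation}\label{err}
\nu(TS)^2\le\|T\|\sum_{i=1}^n|Tx_i|\le\|T\|\pi_1(T)w\le Cw\sqrt n.
\end{equation}
If $(x_i)$ is 2-equivalent to the unit vector basis of $\ell_\infty^n$, then
$\ell(S)=O(\sqrt{\log n})$ and $\nu(TS)=O(n^{1/4})$. For large $n$ this
contradicts the second inequality in \eqref{G}. Thus $X$ does not contain the
spaces $\ell_\infty^n$ uniformly, and $\ell(S)\le Mw$ with $M$ depending only
on $X$.

Now let $(x_i)$ be $\lambda$-unconditional and write
$\|\sum x_i\|=\alpha\sqrt n$. Then $w\le\lambda\alpha\sqrt n$ and
$\ell(S)\ge\alpha\sqrt n/(2\lambda)$. From \eqref{G} and \eqref{err} we get
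\[
\frac{\alpha}{2\lambda}\le C\big(1+\sqrt{C\lambda\alpha}\big),\qquad
1\le C\big(M\lambda\alpha+\sqrt{C\lambda\alpha}\big).
\]
The first inequality bounds $\alpha$ from above and the second bounds it away
from zero, in terms of $C$, $M$ and $\lambda$ only.
\eproof

Let $\cH$ be a finite dimensional Hilbert space and $\Sigma\subseteq\cH$ a
non-empty finite set. For $t>0$ and $y\in\cH$ we consider the $K$-functional
\[
\kappa_t(y)=\inf\{t^{-1}\|u\|_\Sigma+|y-u|\mid u\in\spn\Sigma\}.
\]
The next lemma says that on a subspace of small dimension $u$ can be chosen to
depend linearly on $y$, with no loss in the Hilbertian term. Its proof is an
extremal argument in the manner of John and Lewis \cite{Le}.

\begin{lemma}\label{lin}
Let $E\subseteq\cH$ be a subspace with $\dim E\le n$ and let $t>0$. There is a
linear map $U:E\to\spn\Sigma$ such that
\[
\|Uy\|_\Sigma\le t\sqrt n\,\kappa_t(y),\qquad |y-Uy|\le\kappa_t(y)
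\quad\mbox{for all }y\in E.
\]
\end{lemma}

\bproof
Replacing $\Sigma$ by $t\Sigma$ we may assume that $t=1$. For a probability
vector $\mu=(\mu_z)_{z\in\Sigma}$ put
\[
A_\mu=I+n\sum_{z\in\Sigma}\mu_z\,z\otimes z,\qquad
[x,y]_\mu=\langle A_\mu^{-1}x,y\rangle .
\]
Choose $\mu$ to minimize the Gram determinant, with respect to
$[\cdot,\cdot]_\mu$, of a basis of $E$. The minimizers do not depend on the
basis. We drop the index $\mu$, put $N(x)=[x,x]^{1/2}$, and let $(f_l)$ be an
orthonormal basis of $E$ and $P$ the orthogonal projection onto $E$, both with
respect to $[\cdot,\cdot]$.

Let $z\in\Sigma$ and move $\mu$ along the segment towards the point mass at
$z$. The derivative of $A$ is $A'=n\,z\otimes z-(A-I)$. The derivative of the
Gram determinant of $(f_l)$ is non-negative, so
\[
0\le-\sum_l\langle A'A^{-1}f_l,A^{-1}f_l\rangle
\le-n\sum_l[z,f_l]^2+\sum_l[f_l,f_l].
\]
Hence $N(Pz)\le1$ for all $z\in\Sigma$. Since $A\ge I$, we also have
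$N(Px)\le N(x)\le|x|$ for all $x\in\cH$. Writing $y=Pu+P(y-u)$ we conclude
that $N(y)\le\kappa_1(y)$ for $y\in E$.

For $y\in E$ put $w=A^{-1}y$ and $Uy=y-w=n\sum_z\mu_z\langle z,w\rangle z$.
Then
\[
N(y)^2=\langle Aw,w\rangle=|w|^2+n\sum_z\mu_z\langle z,w\rangle^2 .
\]
Thus $|y-Uy|\le N(y)$, and by the Cauchy--Schwarz inequality
$\|Uy\|_\Sigma\le n\sum_z\mu_z|\langle z,w\rangle|\le\sqrt nN(y)$.
\eproof

We can now define our building blocks. Let $k\ge2$ and $r\ge0$ be integers,
and assume that $\Sigma$ lies in the unit ball of $\cH$ and has at most $8^k$
elements. Put
\[
t_j=k^{2^j}\quad(0\le j\le r),\qquad\mbox{so that }t_j=t_{j-1}^2 .
\]
For $1\le j\le r$, Proposition \ref{JL} gives a Hilbert space $V_j$ and a
linear map $G_j:\cH\to V_j$ with
\begin{equation}\label{Gj}
\dim V_j\le3C_0t_j^5,\qquad
\big|\,|G_ju|-|u|\,\big|\le t_j^{-1}\|u\|_\Sigma\quad(u\in\spn\Sigma).
\end{equation}
For $x=(y,v_1,\dots,v_r)\in\cH\oplus V_1\oplus\dots\oplus V_r$ we define the
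seminorms $\|x\|_0=|y|$ and
\[
\|x\|_j=\inf\big\{t_j^{-1}\|u\|_\Sigma+|y-u|+|v_j-G_ju|
\;\big|\; u\in\spn\Sigma\big\},\quad1\le j\le r.
\]
From \eqref{Gj} and $|u|\le\|u\|_\Sigma$ we obtain, for $1\le j\le r$,
\begin{equation}\label{basic}
\big|\,|v_j|-|y|\,\big|\le\|x\|_j,\qquad |v_j|\le2t_j\|x\|_j .
\end{equation}
In particular
\[
\|x\|=\Big(\sum_{j=0}^r\big(4^j\|x\|_j\big)^2\Big)^{1/2}
\]
is a norm. We denote the resulting space by $W(\cH,\Sigma,k,r)$ and write
$qx=y$.

\begin{proposition}\label{local}
Let $W=W(\cH,\Sigma,k,r)$, $n\in\bN$ and $\theta=(8\sqrt n)^{1/8}$. There is
an operator $T$ from $W$ to a Hilbert space with the following properties.
\begin{itemize}
\item[(i)] $\|T\|\le2\theta$ and $\rank T\le3C_0\theta^5$. If $k>\theta$, then
$T=0$.
\item[(ii)] Every subspace $F\subseteq W$ with $\dim F\le n$ carries a
Hilbertian norm $h$ such that
\[
\tfrac13\|x\|\le h(x)\le800\big(\|x\|+|Tx|\big)\quad\mbox{for all }x\in F.
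\]
\end{itemize}
\end{proposition}

\bproof
Let $m$ be the number of $j\in\{1,\dots,r\}$ with $t_{j-1}<8\sqrt n$. If
$m\le4$ we put $T=0$. Otherwise we put $p=m-4$ and $Tx=4^pv_p$. In that case
$t_p^8=t_{m-1}<\theta^8$, so $k\le t_p<\theta$, and (i) follows from
\eqref{Gj} and \eqref{basic}. In both cases
\begin{equation}\label{ybound}
4^m|y|\le4^4\big(\|x\|+|Tx|\big).
\end{equation}
Indeed, in the first case we use $|y|\le\|x\|$, and in the second
$|y|\le\|x\|_p+|v_p|$.

Now fix $F$. For $1\le j\le m$ put $U_j=0$. For $m<j\le r$ let $U_j$ be the
map given by Lemma \ref{lin} for $E=qF$ and $t=t_{j-1}$. Since
$\kappa_{t_{j-1}}(y)\le\|x\|_{j-1}$ and $t_{j-1}\ge8\sqrt n$, we have for
$x\in F$ and $j>m$
\begin{equation}\label{Uj}
t_j^{-1}\|U_jy\|_\Sigma\le\tfrac18\|x\|_{j-1},\qquad
|y-U_jy|\le\|x\|_{j-1}.
\end{equation}
Define Hilbertian seminorms on $F$ by $h_0(x)=|y|$ and
\[
h_j(x)^2=|y-U_jy|^2+|v_j-G_jU_jy|^2\quad(1\le j\le r),\qquad
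h(x)^2=\sum_{j=0}^r\big(4^jh_j(x)\big)^2.
\]
Taking $u=U_jy$ in the definition of $\|x\|_j$ we get
\[
4^j\|x\|_j\le\tfrac12\,4^{j-1}\|x\|_{j-1}+\sqrt2\,4^jh_j(x),\qquad1\le j\le r.
\]
Hence $\|x\|\le\frac12\|x\|+\sqrt2h(x)$, which gives the left hand inequality
in (ii).

For $1\le j\le m$, \eqref{basic} gives $h_j(x)\le\|x\|_j+2|y|$. For $j>m$ and
any $u\in\spn\Sigma$, \eqref{Gj} gives
\begin{align*}
|v_j-G_jU_jy|&\le|v_j-G_ju|+|u-U_jy|+t_j^{-1}\|u-U_jy\|_\Sigma\\
&\le\big(|v_j-G_ju|+|y-u|+t_j^{-1}\|u\|_\Sigma\big)
+|y-U_jy|+t_j^{-1}\|U_jy\|_\Sigma .
\end{align*}
Taking the infimum over $u$ and using \eqref{Uj} we find
$h_j(x)\le\|x\|_j+3\|x\|_{j-1}$. Altogether
\[
h(x)\le13\|x\|+2|y|\Big(\sum_{j=1}^m16^j\Big)^{1/2}\le13\|x\|+3\cdot4^m|y|,
\]
and \eqref{ybound} completes the proof.
\eproof

\begin{theorem}\label{sum}
For each $k\ge2$ let $W_k=W(\cH_k,\Sigma_k,k,r_k)$ be any space of the above
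form. Then $W=(\sum_{k\ge2}W_k)_2$ has $(G)$. Hence $W$ and all its subspaces
have $(H)$.
\end{theorem}

\bproof
Fix $n$, let $T_k$ be the operator on $W_k$ given by Proposition \ref{local},
and let $T$ be the direct sum of the $T_k$. At most $\theta$ of them are
non-zero, so $\|T\|\le2\theta$ and $\rank T\le3C_0\theta^6$. By \eqref{rank},
\[
\|T\|\pi_1(T)\le12C_0\theta^8=96C_0\sqrt n.
\]
Let $S:\ell_2^n\to W$ have components $S_k$, and let $h$ be the norm from
Proposition \ref{local} on the range of $S_k$. The identity
$\bE\,h(\sum g_iS_ke_i)^2=\sum h(S_ke_i)^2$ shows that \eqref{G} holds for
$S_k$ and $T_k$ with $C=2400$. Each of $\ell(S)^2$, $\nu(S)^2$ and
$\nu(TS)^2$ is the sum over $k$ of the corresponding quantities for the
components. Minkowski's inequality therefore gives \eqref{G} for $S$ and $T$.
\eproof

\section{Property $(H)$, Quotients and the Approximation Property}\label{sec2}

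The sets $\Sigma_k$ in Theorem \ref{sum} are still at our disposal. The next
lemma shows how they affect the space. For $y\in\cH$ we put
$Jy=(y,G_1y,\dots,G_ry)$, so that $J$ is linear and $qJ$ is the identity.

\begin{lemma}\label{lift}
The following hold in $W(\cH,\Sigma,k,r)$.
\begin{itemize}
\item[(i)] $\|Jz\|\le2$ for all $z\in\Sigma$.
\item[(ii)] If $\varphi\in\cH$, $|\varphi|\le1$ and
$|\langle z,\varphi\rangle|\le t_r^{-1}$ for all $z\in\Sigma$, then
$|\langle qx,\varphi\rangle|\le4^{-r}\|x\|$ for all $x$.
\end{itemize}
\end{lemma}

\bproof
(i): Taking $u=z$ we get $\|Jz\|_j\le t_j^{-1}\le2^{-2^j}$ for $j\ge1$. Hence
$\|Jz\|^2\le1+\sum_{j\ge1}16^j2^{-2^{j+1}}\le4$.

(ii): For every $u\in\spn\Sigma$ we have
$|\langle y,\varphi\rangle|\le t_r^{-1}\|u\|_\Sigma+|y-u|$. Hence
$|\langle y,\varphi\rangle|\le\|x\|_r\le4^{-r}\|x\|$.
\eproof

For the rest of this section we let $r_k=0$ for $k<16$, and for $k\ge16$ we
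let $r_k$ be the largest integer $r$ with $k^{2^r}\le2^{k/4}$. Then
\begin{equation}\label{rk}
4^{-r_k}\le64\,k^{-2}(\log_2k)^2\quad(k\ge16),\qquad\mbox{so}\quad
\sum_k4^{-r_k}<\infty .
\end{equation}

\begin{theorem}\label{quot}
There is an $\ell_2$-sum $W$ of finite dimensional spaces which has $(H)$ and
has a quotient without $(H)$. In particular $W$ is not a weak Hilbert space.
\end{theorem}

\bproof
Let $\cH_k=\ell_2^{2^k}$, let $\Sigma_k$ be its unit vector basis, and let $W$
be as in Theorem \ref{sum}. The quotient $Y_k=W_k/\ker q$ is $\cH_k$ with the
norm
\[
\|y\|=\Big(|y|^2+\sum_{j=1}^{r_k}16^j\kappa_{t_j}(y)^2\Big)^{1/2}.
\]
Thus $(e_i)$ is a 1-symmetric basis of $Y_k$, and $\|e_i\|\le2$ by Lemma
\ref{lift}(i). For $k\ge16$, Lemma \ref{lift}(ii) applies to
$\varphi=2^{-k/2}\sum_ie_i$ and gives
$\|\sum_{i=1}^{2^k}e_i\|\ge4^{r_k}2^{k/2}$. Since $r_k\to\infty$, the quotient
$(\sum Y_k)_2$ of $W$ fails $(H)$. The last assertion follows from Theorem
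\ref{known}(iii) and (iv).
\eproof

For the next example we combine Theorem \ref{sum} with Enflo's method of
averaged traces, in the random form due to Davie \cite{D}.

\begin{theorem}\label{AP}
There is a separable Banach space $Z$ which has $(H)$ and fails the
approximation property.
\end{theorem}

\bproof
Let $E_1,E_2,\dots$ be mutually orthogonal subspaces of $\ell_2$ with
$\dim E_k=2^k$, and let $E$ be their linear span. For $k\ge2$ put
$\cH_k=E_{k-1}\oplus E_k$. Let $P_k$ and $Q_k$ be the orthogonal projections
onto $E_k$ and $\cH_k$. The operator $D_k=\frac12P_k-P_{k-1}$ on $\cH_k$ has
norm one and trace zero.

We claim that there are orthonormal bases $(\varphi_i^k)_i$ of the spaces
$\cH_k$ such that the vectors $z_i^k=D_k\varphi_i^k$ satisfy, for all large
$k$,
\begin{equation}\label{flat}
|\langle z_{i'}^l,\varphi_i^k\rangle|\le2^{-k/4}
\quad\mbox{for all $i,i'$ and all $l$ with $|l-k|\le1$.}
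\end{equation}
Choose the bases independently according to Haar measure. If
$(l,i')=(k,i)$, the inner product is a 2-Lipschitz function of $\varphi_i^k$
on the unit sphere, and its mean is zero because $\tr D_k=0$. Otherwise we
condition on $\varphi_{i'}^l$. Then $\varphi_i^k$ is uniformly distributed on
the unit sphere of a space of dimension at least $2^k$, and the inner product
is a linear function of it of norm at most one. By concentration on the sphere
\cite{MS}, \eqref{flat} fails for a given $k$ with probability at most
$C4^k\exp(-c2^{k/2})$, where $C$ and $c$ are absolute. The Borel--Cantelli
lemma proves the claim.

Let $\Sigma_k$ consist of all vectors $Q_kz_i^l$ with $l\ge2$ and
$|l-k|\le1$. This set lies in the unit ball of $\cH_k$ and has at most
$6\cdot2^k\le8^k$ elements. Let $W$ be the corresponding space from Theorem
\ref{sum}, with the maps $q_k:W\to\cH_k$ and $J_k:\cH_k\to W_k$. Define
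\[
\Lambda:E\to W,\qquad\Lambda e=(J_kQ_ke)_{k\ge2},
\]
and let $Z$ be the closure of $\Lambda E$. Then $Z$ has $(H)$. The vector
$\Lambda z_i^k$ has at most three non-zero components, so
$\|\Lambda z_i^k\|\le4$ by Lemma \ref{lift}(i). By \eqref{flat} and Lemma
\ref{lift}(ii), the functionals $x\mapsto\langle q_kx,\varphi_i^k\rangle$ have
norm at most $4^{-r_k}$ for all large $k$.

For $k\ge1$ let $\rho_k=P_kq_{k+1}:Z\to E_k$. We have $\rho_k\Lambda e=P_ke$,
and therefore $q_k=\rho_{k-1}+\rho_k$ on $Z$ for $k\ge2$. For an operator $A$
on $Z$ put
\[
\beta_k(A)=2^{-k}\tr\big(\rho_kA\Lambda|_{E_k}\big).
\]
Then $\beta_k(I)=1$. We compute the trace of $q_kA\Lambda D_k$ on $\cH_k$ in
two ways, from the decomposition $E_{k-1}\oplus E_k$ and from the basis
$(\varphi_i^k)$. This gives
\[
\beta_k(A)-\beta_{k-1}(A)=2^{1-k}\sum_{i=1}^{3\cdot2^{k-1}}
\langle q_kA\Lambda z_i^k,\varphi_i^k\rangle .
\]
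By the two norm estimates above and \eqref{rk}, the limit
$\beta(A)=\lim_k\beta_k(A)$ exists and has the form
\[
\beta(A)=\sum_mx_m^*(Ax_m),\qquad x_m\in Z,\ x_m^*\in Z^*,\quad
\sum_m\|x_m^*\|\|x_m\|<\infty .
\]
If the range of $A$ is spanned by a vector $\Lambda e$, then $\rho_kA=0$ for
large $k$, so $\beta(A)=0$. By linearity and continuity $\beta$ vanishes on
all finite rank operators. Thus $\sum_mx_m^*(x)x_m=0$ for every $x\in Z$,
while $\sum_mx_m^*(x_m)=\beta(I)=1$. By Grothendieck's criterion
\cite[Theorem 1.e.4]{LT}, $Z$ fails the approximation property.
\eproof

\section{Property $(H)$ and Weak Cotype 2}\label{sec3}

We turn to the part of the converse which is true. In the next three lemmas
$(x_i)_{i=1}^n$ is a sequence in a Banach space $X$ which satisfies
\eqref{DR}. For $0<s\le n$ we put
\[
\Phi(s)=\bE\Big\|\sum_{i=1}^n\xi_ix_i\Big\|,
\]
where the $\xi_i$ are independent, take each of the values $1$ and $-1$ with
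probability $s/(2n)$, and are zero otherwise. By Jensen's inequality $\Phi$ is
non-decreasing. Our aim is a lower bound for
$\Phi(n)=\bE\|\sum\e_ix_i\|$.

We produce unconditional sequences in two ways. The first is a finite version
of the argument which shows that weakly null sequences have unconditional
spreading models.

\begin{lemma}\label{short}
If $n$ exceeds an absolute constant and $1\le m\le2\sqrt{\log n}$, then at
least half of the subsequences of $(x_i)$ of length $m$ are 3-unconditional.
\end{lemma}

\bproof
Choose distinct indices $i_1,\dots,i_m$ uniformly at random and write
$x(a)=\sum_ja_jx_{i_j}$. Let $\eta=1/(100m)$. For each
$b\in([-1,1]\cap\eta\mathbb Z)^m$ choose $f_b\in X^*$ with $\|f_b\|\le1$ and
$f_b(x(b))=\|x(b)\|$, in such a way that $f_b$ depends only on $b$ and on
those $i_j$ for which $b_j\ne0$. By \eqref{DR}, $\sum_if_b(x_i)^2\le1$. So if
$b_j=0$, the probability that $|f_b(x_{i_j})|>\eta$ is at most
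$\eta^{-2}/(n-m)$. For large $n$ we have
$m(200m+1)^m\eta^{-2}/(n-m)\le\frac12$. With probability at least $\frac12$ we
therefore have $|f_b(x_{i_j})|\le\eta$ for all $b$ and all $j$ with $b_j=0$.

Assume this. Let $\max|a_j|=1$ and $B\subseteq\{1,\dots,m\}$. Choose $b$
supported in $B$ with $|b_j-a_j|\le\eta$ on $B$. Since $\|x_i\|\le1$,
\[
\|x(a)\|\ge f_b(x(a))\ge\|x(b)\|-2m\eta\ge\|x(a1_B)\|-0.03.
\]
A suitable singleton $B$ gives $\|x(a)\|\ge0.47$. Hence for every $B$
\[
\|x(a1_B)-x(a1_{B^c})\|\le2\|x(a)\|+0.06\le3\|x(a)\|.
\]
\eproof

The second way uses random blocks. It goes back to Amir and Milman \cite{AM}.
The treatment of the coefficients scale by scale, which allows very short
blocks, follows an idea of Gowers \cite{Go}. We give the proof since we need
to know the norm which the blocks generate.

\begin{lemma}\label{long}
Let $R$ exceed a suitable absolute constant, let $s=R^{10}$, and let $m\in\bN$
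satisfy $m\le e^R$ and $ms\le n$. Then there are $y_1,\dots,y_m\in X$ and a
seminorm $N$ on $\bR^m$, invariant under permutations and changes of sign,
such that $N(e_1+\dots+e_l)=\Phi(ls)/\sqrt s$ for $l\le m$ and
\[
\Big|\,\Big\|\sum_{j=1}^ma_jy_j\Big\|-N(a)\Big|\le\frac7R|a|
\quad\mbox{for all }a\in\bR^m.
\]
\end{lemma}

\bproof
Let $\omega_1,\dots,\omega_n$ be independent, take each of the values
$\pm1,\dots,\pm m$ with probability $s/(2n)$, and be zero otherwise. For
$j=\pm1,\dots,\pm m$ put
\[
y_j=s^{-1/2}\Big(\sum_{\omega_i=j}x_i-\sum_{\omega_i=-j}x_i\Big),
\]
and let $N(a)=\bE\|\sum_{j=1}^ma_jy_j\|$. This seminorm has the stated
invariance and the stated values, and $N(a)\le|a|$ by \eqref{DR}. By
Chernoff's inequality, outside an event of probability at most $me^{-s/3}$
each $y_j$ involves at most $2s$ indices. In that case
\begin{equation}\label{lip}
\Big\|\sum_{j=1}^ma_jy_j\Big\|\le\sqrt2\,|a|\quad\mbox{for all }a.
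\end{equation}

Let $\cB$ be the set of non-increasing $b\in\bR^m$ with $|b|\le1$ whose
coordinates are $0$ or of the form $(1-1/R)^d$ with an integer
$0\le d\le R^2$. Such a $b$ is determined by the multiplicities of its values,
so $\#\cB\le(m+1)^{R^2+1}\le e^{2R^3}$. Rounding the absolute values of the
coordinates down, we see that every unit vector lies within
$1/R+2e^{-R}\sqrt m\le2/R$ of a signed permutation of an element of $\cB$.

Fix $b\in\cB$ and a sequence $\pi=(\pi_1,\dots,\pi_m)$ in
$\{\pm1,\dots,\pm m\}$ with distinct absolute values. Put
\[
F=\Big\|\sum_{l=1}^mb_ly_{\pi_l}\Big\|
=s^{-1/2}\Big\|\sum_{i=1}^n\zeta_ix_i\Big\|,
\]
where $\zeta_i=\pm b_l$ if $\omega_i=\pm\pi_l$, and $\zeta_i=0$ if
$\omega_i=0$. For $p\ge0$ let $\cF_p$ be generated by the events
$\{\omega_i=\pi_l\}$ and $\{\omega_i=-\pi_l\}$ with $i\le n$ and $l<2^p$, and
let $M_p=\bE(F\mid\cF_p)$. Then $M_0=N(b)$, and $M_L=F$ for
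$L=\lfloor\log_2m\rfloor+1\le2R$.

Conditionally on $\cF_p$ the $\zeta_i$ are independent. Each of them is either
determined, or takes the values $0$ and $\pm b_l$, $l\ge2^p$, according to a
law which depends on $b$ and $p$ but not on $\pi$. This has two consequences.

First, the random variable $M_p$ is determined by $b$ and $(\pi_l)_{l<2^p}$.
As $b$ and $\pi$ vary, there are therefore at most
$e^{2R^3}(2m)^{2^{p+1}}\le\exp(3\cdot2^pR^3)$ different random variables
$M_{p+1}-M_p$.

Second, $b_l\le2^{-p/2}$ for $l\ge2^p$. Theorem \ref{tal}, applied
conditionally on $\cF_p$, and \eqref{DR} give
$\bE\exp(c_02^ps(F-M_p)^2)\le2$. By Jensen's inequality the same holds with
$M_{p+1}$ in place of $F$. Hence
\[
\mathbb P\big(|M_{p+1}-M_p|>R^{-2}\big)\le2\exp(-c_02^pR^6).
\]

For large $R$ we have
$me^{-s/3}+\sum_{p\ge0}2\exp\big(2^p(3R^3-c_0R^6)\big)<1$. So there is an
outcome for which \eqref{lip} holds and $|F-N(b)|\le LR^{-2}\le2/R$ for all
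$b$ and $\pi$. For an arbitrary unit vector the error is then at most
$2/R+(\sqrt2+1)\,2/R\le7/R$.
\eproof

From now on we assume that there is a $K\ge1$ such that
\begin{equation}\label{H3}
\Big\|\sum_{j=1}^my_j\Big\|\ge K^{-1}\sqrt m\quad
\mbox{for all normalized 3-unconditional }(y_j)_{j=1}^m\subseteq X.
\end{equation}
By convexity, every 3-unconditional sequence in $X$ then satisfies
\begin{equation}\label{H3b}
\Big\|\sum_{j=1}^m\pm y_j\Big\|\ge\frac{\sqrt m}{3K}\min_j\|y_j\|.
\end{equation}

\begin{lemma}\label{step}
Assume \eqref{H3} and let $\gamma>0$. There is an $s_*$, depending only on
$\gamma$ and $K$, such that if $s_*\le s\le n$ and $\Phi(s)\ge\gamma\sqrt s$,
then
\[
\Phi(ms)\ge\frac{\gamma}{9K}\sqrt{ms}
\quad\mbox{for all integers }1\le m\le\min\big(n/s,\exp(s^{1/10})\big).
\]
\end{lemma}

\bproof
Put $\gamma'=\gamma/(9K)$ and $R=s^{1/10}$. We use induction on $m$, the case
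$m=1$ being clear. Let $m\ge2$, and take $(y_j)$ and $N$ from Lemma
\ref{long}. By the induction hypothesis and the monotonicity of $\Phi$, we
have $N(e_1+\dots+e_l)\ge\gamma'\sqrt{l/2}$ for all $l\le m$. If $(a_l^*)$ is
the decreasing rearrangement of $(|a_j|)$, it follows that
$N(a)\ge\gamma'a_l^*\sqrt{l/2}$. Since $\sum_{l\le m}1/l\le1+R$, we get
\[
N(a)\ge\frac{\gamma'|a|}{\sqrt{2(1+R)}}\ge\frac{14}R|a|,
\]
provided that $s_*$ is large enough. Thus
$\frac12N(a)\le\|\sum a_jy_j\|\le\frac32N(a)$ for all $a$. In particular
$(y_j)$ is 3-unconditional and $\|y_j\|\ge\gamma/2$. Now \eqref{H3b} gives
\[
\frac32\,\frac{\Phi(ms)}{\sqrt s}\ge\Big\|\sum_{j=1}^my_j\Big\|
\ge\frac{\gamma\sqrt m}{6K},
\]
as required.
\eproof

Lemma \ref{short} starts us so far out that two applications of Lemma
\ref{step} reach the full length.

\begin{theorem}\label{wc2}
For a Banach space $X$ the following are equivalent.
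\begin{itemize}
\item[(i)] $X$ has weak cotype 2.
\item[(ii)] $X$ has lower $(H)$.
\item[(iii)] $X$ satisfies \eqref{H3} for some $K$.
\end{itemize}
\end{theorem}

\bproof
(i) $\Rightarrow$ (ii) is part of Theorem \ref{known}, and (ii) $\Rightarrow$
(iii) is trivial.

(iii) $\Rightarrow$ (i). Let $(x_i)_{i=1}^n$ satisfy \eqref{DR}, with $n$
large in terms of $K$, and put $s_0=\sqrt{\log n}$. In the definition of
$\Phi(s_0)$, the number of non-zero $\xi_i$ lies in $[s_0/2,2s_0]$ with
probability at least $\frac12$. Given this number, the support of $(\xi_i)$ is
uniformly distributed. Lemma \ref{short} and \eqref{H3b} therefore give
\[
\Phi(s_0)\ge\frac14\cdot\frac{\sqrt{s_0/2}}{6K}\ge\frac{\sqrt{s_0}}{36K}.
\]
Put $m_0=\lceil(\log n)^{10}\rceil$, $s_1=m_0s_0$ and
$m_1=\lfloor n/s_1\rfloor$. For large $n$ we have $s_1\le n$,
$m_0\le\exp(s_0^{1/10})$ and $m_1\le n\le\exp(s_1^{1/10})$. Applying Lemma
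\ref{step} first to $(s_0,m_0)$ and then to $(s_1,m_1)$ we obtain
\[
\bE\Big\|\sum_{i=1}^n\e_ix_i\Big\|\ge\Phi(m_1s_1)
\ge\frac{\sqrt{n/2}}{36K(9K)^2}.
\]
By Proposition \ref{test}, $X$ has weak cotype 2.
\eproof

\begin{corollary}\label{dual}
A Banach space $X$ is a weak Hilbert space if and only if both $X$ and $X^*$
have $(H)$. A space of type 2 is a weak Hilbert space if and only if it has
$(H)$.
\end{corollary}

\bproof
Both conditions are necessary by Theorem \ref{known}. Suppose that $X$ has
$(H)$. Then $X$ has weak cotype 2 by Theorem \ref{wc2}. It cannot contain the
spaces $\ell_1^n$ uniformly, so it is $K$-convex. By Theorem \ref{known}(i) it
remains to see that $X^*$ has weak cotype 2. This follows from Theorem
\ref{wc2} if $X^*$ has $(H)$. It also holds if $X$ has type 2, since $X^*$
then has cotype 2.
\eproof

In particular, the spaces of Theorems \ref{quot} and \ref{AP} have weak cotype
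2 and their duals fail $(H)$. So $(H)$ is not a self-dual property.

Property $(H)$ thus characterizes weak Hilbert spaces among Banach lattices
\cite{NT} and among spaces of type 2. By \cite{CN}, lattices of finite cotype
and spaces of type 2 both have $\GAP$, which means that
$\ell(S)\le C\pi_1(S^*)$ for all $n$ and all $S:\ell_2^n\to X$. This suggests
a question which we leave open.

\begin{problem}
Is every Banach space with $(H)$ and $\GAP$ a weak Hilbert space?
\end{problem}

\end{document}
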